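# Zeeman slowers with no repumper: magnetic repumping in a Halbach configuration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a permanent-magnet Zeeman slower for $^{87}$Rb that runs on one laser beam at one frequency. Transverse-field slowers for alkali atoms have so far needed a repumper or a separate two-frequency pumping beam. Here four static field humps, $0.55$ m long in total, tune the dark sublevels into resonance with the slowing light, which pumps them into the cycling state. The atoms are then slowed around $1.79$ kG, where the only resonant leak from that state vanishes. A conservative analytic treatment of the rate equations shows that at least $76\%$ of the atoms between $150$ and $450~\mathrm{m\,s^{-1}}$ are brought to about $30~\mathrm{m\,s^{-1}}$. This exceeds the ceiling of $5/8$ for any slower whose light leaves the $F=1$ atoms untouched. The work is theoretical.

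## I. Introduction

The Zeeman slower [1] is a standard first stage in cold atom experiments, and permanent magnets free it from power supplies and cooling water [2]. Cheiney *et al.* [3] obtained a smooth and homogeneous field by arranging the magnets in a Halbach configuration [4]. This field is transverse, so the light cannot be purely $\sigma^-$ polarized and atoms are lost to dark states. They concluded that a repumper laser is necessary.

Later work moved the extra light upstream. Ben Ali *et al.* [5] showed for sodium that the cycling transition is nearly closed inside the slower, and prepared the atoms with a transverse two-frequency beam. Elbaz *et al.* [6] did the same for lithium. Longitudinal permanent-magnet slowers [7–9] restore the pure polarization, but this does not by itself recover the lower hyperfine level.

We show that the magnets can do the repumping. The main features of the design are:

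- one linearly polarized beam, with no sidebands, frequency sweep or side windows,
- capture of atoms from all eight ground sublevels,
- a slowed fraction above $68\%$ at every velocity from $150$ to $450~\mathrm{m\,s^{-1}}$, and above $76\%$ on thermal average,
- a field that is transverse everywhere, as produced by Halbach rings.

Section II sets the notations and explains the principle, and Sec. III gives the layout. The pumping efficiency is derived in Sec. IV. Losses, overall performance and costs follow in Sec. V. Matrix elements and integrals are collected in the supplementary material.

## II. Zeeman slower design

### A. Notations and field specifications

Atomic data are from Ref. [10]. Frequencies are measured in units of the ground hyperfine splitting $\Delta=6834.7$ MHz, and the field by $x=2\mu_BB/h\Delta=B/(2441.6~\mathrm G)$. We use Landé factors $2$ and $4/3$ and drop the nuclear Zeeman term, which shifts the relevant lines by less than $10$ MHz.

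In the basis $|m_J,m_I\rangle$, the ground states with $m=-1,0,1$ are

$$
\begin{aligned}
U_m&=\cos\theta_m\,|{\uparrow},m-\tfrac12\rangle+\sin\theta_m\,|{\downarrow},m+\tfrac12\rangle,\\
L_m&=\cos\theta_m\,|{\downarrow},m+\tfrac12\rangle-\sin\theta_m\,|{\uparrow},m-\tfrac12\rangle .
\end{aligned}
$$

They connect to $F=2$ and $F=1$ respectively. Their energies are $\pm R_m/2$, with

$$
R_m=\sqrt{1+mx+x^2},\qquad \cos2\theta_m=\frac{x+m/2}{R_m}.
$$

The same formulas give $U_2$, with $\theta_2=0$. The eighth state is the target $T=|F=2,m=-2\rangle$, of energy $(1-x)/2$.

The $5P_{3/2}$ states are close to the product states $|M,m_I\rangle$, and we label them accordingly. Their energies are approximately $2Mx/3+E_{\rm hf}/\Delta$, where $E_{\rm hf}$ is the diagonal hyperfine element (Sec. S1).

We use an increasing-field slower [11]. With the energy origins just chosen, an atom of velocity $v$ sees the laser at frequency $-\ell$, where

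$$
\ell=0.800+\frac{450-v}{5333}. \tag{1}
$$

Velocities in numerical formulas are in $\mathrm{m\,s^{-1}}$. Thus $0.80\le\ell\le0.88$ for $30\le v\le450$. In the laboratory, the laser is $2.82$ GHz below the zero-field $F=2\to F'=3$ line.

The cycling transition is resonant when $\ell=(1+x)/2-0.0283$. As in Ref. [3], we take a capture velocity of $450~\mathrm{m\,s^{-1}}$ and a deceleration $a=0.75\,a_{\max}=8.41\times10^4~\mathrm{m\,s^{-2}}$. For an exit velocity of $30~\mathrm{m\,s^{-1}}$, the slower is $1.20$ m long. Its field has the usual square-root profile and rises from $1603$ G ($x=0.657$) to $1988$ G.

### B. Rate model

The polarization is perpendicular to the field, so the intensity $I$ is shared equally between $\sigma^-$ and $\sigma^+$. Let $S=I/2I_{\rm sat}$, with $I_{\rm sat}=1.67~\mathrm{mW\,cm^{-2}}$. A line of strength $f$ (unity for the cycling line) and detuning $d$ scatters photons at the rate

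$$
\gamma=\frac{\Gamma}{2}\,\frac{Sf}{1+Sf+(4\pi\Delta d/\Gamma)^2}\le \frac{WSf}{d^2}, \tag{2}
$$

where $\Gamma=2\pi\times6.067$ MHz and $W=3.76~\mathrm{s^{-1}}$. Each excitation is followed by a decay, with branching ratios equal to the line strengths. This defines a Markov process on the eight ground states, and all our results refer to it.

The usual conditions for such a description are met. Ground states coupled by two photons are more than $0.8$ GHz apart, so no dark coherences build up. Crossing a resonance takes several excited-state lifetimes or more. We treat $v$ as constant in the pumping stage, where it changes by a few $\mathrm{m\,s^{-1}}$ at most.

### C. Magnetic repumping

The small hyperfine splitting of $^6$Li can be bridged by a Doppler shift, which allows pumping with a single laser frequency [12]. For rubidium we use the Zeeman shift instead. Two families of $\sigma^-$ lines are involved, each resonant when $g(x)=\ell$:

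$$
\begin{aligned}
\text{lift:}\quad &L_m\to|{-\tfrac32},m+\tfrac12\rangle, & g&\simeq x-R_m/2-E_{\rm hf}/\Delta,\\
\text{step:}\quad &U_m\to|{-\tfrac12},m-\tfrac12\rangle, & g&\simeq x/3+R_m/2-E_{\rm hf}/\Delta .
\end{aligned} \tag{3}
$$

A *lift* line is met at high field. It transfers $L_m$ to $U_m$ and so plays the part of the repumper. A *step* line is met at low field, and about two thirds of its decays lower $m$. An atom crossing a field hump is therefore lifted near the top and steps down in $m$ on the way out.

Absorbing a $\sigma^-$ photon and emitting another can never raise $m$. The other $\sigma^-$ resonances met along the way therefore cannot undo a step. Only the $\sigma^+$ light can, and with the choice (1) all its strong lines stay off resonance.

## III. Layout

### A. Laser beam

The beam converges toward the oven, as is customary. We take a flat-top cone with

$$
S(z)=(5~\mathrm m/z)^2,
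$$

where $z$ is the distance from its virtual apex. The slower extends from $z=1.30$ m to $2.50$ m. At the exit $S=4$, so the available deceleration is at least $0.8\,a_{\max}$ everywhere. An exit diameter of $16$ mm corresponds to $27$ mW. A Gaussian beam would need more power.

### B. Pumping stage

Upstream of the slower, the field runs through four humps:

$$
x:\ 0.30\to\mathbf{2.40}\to0.40\to\mathbf{2.04}\to0.57\to\mathbf{2.04}\to0.57\to\mathbf{1.64}\to0.657 .
$$

The slope is adapted to the local intensity:

$$
\left|\frac{dx}{dz}\right|=\frac{\sqrt S}{\Lambda},\qquad
\Lambda=\begin{cases}0.14~\mathrm m,&x<1.40,\\ 0.28~\mathrm m,&1.40<x<2.12,\\ 0.84~\mathrm m,&x>2.12.\end{cases} \tag{4}
$$

The total variations of $x$ in these three bands are $7.163$, $4.48$ and $0.56$, so that $\int\Lambda|dx|=2.728$ m. Since $dz/z=\Lambda|dx|/(5~\mathrm m)$, the stage starts at $z=0.753$ m and is $0.55$ m long. Within it,

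$$
S\ge14.7,\qquad \sqrt S\le6.64,\qquad \int S\,dz\le14.0~\mathrm m. \tag{5}
$$

### C. Magnets

The peak field is $5.86$ kG and the steepest gradient is $1.2~\mathrm{kG\,cm^{-1}}$. A long Halbach cylinder gives $B=B_R\ln(R_{\rm ext}/R_{\rm int})$ [4]. With the material of Ref. [3] ($B_R=10.8$ kG) and $R_{\rm int}=10$ mm, the peak field needs $R_{\rm ext}\approx17$ mm.

At an abrupt end of such a cylinder, summing the dipole fields gives an axial gradient $\frac34B_R(R_{\rm int}^{-1}-R_{\rm ext}^{-1})\approx3.4~\mathrm{kG\,cm^{-1}}$. The required fields and gradients are thus within reach of small rings. We have not optimized a ring-by-ring layout, and the figures below refer to the nominal profile (4).

## IV. Pumping calculations

### A. Crossing one line

Table I gives a field window for each useful line. Across it, $g$ runs from below $0.77$ to above $0.91$. Every velocity class therefore sweeps at least the detunings $|d|\le0.03$. Integrating Eq. (2) over this sweep gives (Sec. S2)

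$$
\int\gamma\,dt\ \ge\ 0.9\,\frac{\Gamma^2}{8\Delta}\,\frac{\Lambda}{v\,g'_{\max}}\,\frac{f\sqrt S}{\sqrt{1+Sf}}\ \ge\ Nw,\qquad w=\frac{450}{v}. \tag{6}
$$

The tabulated $N$ is the middle expression at $v=450$ and $S=14.7$, rounded down. For a lift line, $b$ is the branching ratio into $U_m$. For a step line, $b$ is the unwanted branching ratio into $L_m$, and the branching toward lower $m$ is at least $\beta=0.65$.

**Table I.** The seven useful lines. The bounds include hyperfine mixing in the excited state (Sec. S1).

| Line | Window in $x$ | $E_{\rm hf}$ (MHz) | $g$ at the ends | $f\ge$ | $g'\le$ | $b$ | $N$ |
|---|---|---|---|---|---|---|---|
| lift, $m=1$ | 2.12–2.40 | −187.5 | 0.768, 0.914 | 0.97 | 0.53 | ≥ 0.018 | 80 |
| lift, $m=0$ | 1.77–2.04 | −66.7 | 0.763, 0.914 | 0.92 | 0.57 | ≥ 0.046 | 24 |
| lift, $m=-1$ | 1.40–1.64 | 60.4 | 0.767, 0.915 | 0.84 | 0.64 | ≥ 0.092 | 20 |
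| step, $m=2$ | 0.30–0.49 | −66.7 | 0.760, 0.918 | 0.32 | 0.85 | 0 | 4.4 |
| step, $m=1$ | 0.40–0.62 | −18.1 | 0.760, 0.917 | 0.28 | 0.75 | ≤ 0.047 | 4.7 |
| step, $m=0$ | 0.57–0.82 | 24.3 | 0.762, 0.916 | 0.24 | 0.66 | ≤ 0.085 | 4.8 |
| step, $m=-1$ | 0.89–1.15 | 60.4 | 0.763, 0.916 | 0.23 | 0.64 | ≤ 0.10 | 4.8 |

### B. Crossing one hump

We say that a hump *serves* $m$ if it covers the lift window of $m$ twice and then its step window. The first hump serves $m=1,0,-1$. The next two serve $m=0,-1$, and the last serves $m=-1$.

Take an atom that still has a served value $m$ on reaching the lift window, and let the subscripts l and s denote its lift and step lines. The probability that it stays in $L_m$ through both lift crossings is at most $e^{-2b_{\rm l}N_{\rm l}w}$.

Once the atom is in $U_m$, the step line sends it to lower $m$ at a rate of at least $\beta\gamma$. It sends it back to $L_m$ at a rate of at most $b_{\rm s}\gamma$, which we count as a failure. The hump therefore lowers $m$ with probability at least

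$$
p_m=\left(1-e^{-2b_{\rm l}N_{\rm l}w}\right)\frac{\beta}{\beta+b_{\rm s}}\left(1-e^{-(\beta+b_{\rm s})N_{\rm s}w}\right)e^{-u_m/v}. \tag{7}
$$

The last factor allows for off-resonant lines that remove the atom from $U_m$ before its step. Section S3 gives $u_0=u_{-1}=5.5$ and $u_1=22$.

Each factor in Eq. (7) is log-concave in $1/v$, so the minimum over $150\le v\le450$ is reached at an end point. For $m=1,0,-1$, the values are $0.806$, $0.754$, $0.811$ at $v=450$ and $0.805$, $0.851$, $0.835$ at $v=150$. An atom in $U_2$ needs no lift, and steps on the first ascent with probability at least $1-e^{-4.4\beta}$. Over the whole velocity range we may thus take

$$
p_2=0.94,\qquad p_1=0.80,\qquad p_0=0.75,\qquad p_{-1}=0.81. \tag{8}
$$

### C. Crossing the whole stage

We set aside until Sec. V A the events that raise $m$. The bounds (8) hold whatever the atom's history. Consider a comparison chain that steps down by one unit with exactly these probabilities, and only when its $m$ is served. Whenever the atom and the chain have the same $m$, they can be coupled so that the atom steps if the chain does. The atom's $m$ then never exceeds that of the chain.

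Summing over the number of failed attempts, an atom entering with a given $m$ reaches $T$ with probability at least $P_m$, where

$$
\begin{aligned}
P_{-1}&=1-0.19^4\simeq0.9987,\\
P_0&=0.75\sum_{j=0}^{2}0.25^j\left(1-0.19^{3-j}\right)\simeq0.9636,\\
P_1&=0.80\times0.75\sum_{j=0}^{1}0.25^j\left(1-0.19^{2-j}\right)\simeq0.6998,\\
P_2&=0.94\,P_1\simeq0.6578 .
\end{aligned}
$$

We assume equal populations at the entrance of the stage. Then

$$
P=\tfrac18\left(1+2P_{-1}+2P_0+2P_1+P_2\right)>0.872. \tag{9}
$$

Only the distribution of $m$ enters this bound. Hyperfine depumping between the oven and the magnets, which was the main loss in Ref. [5], therefore does not spoil it. A beam spread evenly over $F=1$ alone would give $0.887$.

## V. Zeeman slower performances

Off-resonant and weak lines give small corrections. We evaluate them, including the $u_m$ above, to leading order in the excited-state mixing. For the weak resonant lines we also drop products of two small probabilities.

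### A. Losses in the pumping stage

The $\sigma^+$ light raises $m$ in two ways. We count every such atom as lost, although later humps recover many of them.

The first way is off-resonant excitation of the $M=+1/2$ states. The contribution of $U_1$ is already contained in $u_1$. For all other states, the rate has a common upper bound whose integral over the stage is $12.6/v$ (Sec. S3). This multiplies the yield by no less than $e^{-12.6/v}$.

The second way is through weak lines that hyperfine mixing allows and that are crossed at resonance. They remove a fraction of at most $8/v$ of the atoms (Sec. S4).

### B. Losses in the slower

The $\sigma^+$ light couples $T$ to three excited states, through their component on $|\tfrac12,-\tfrac32\rangle$.

The lowest one, $|{-\tfrac32},\tfrac12\rangle$, lies about $270$ MHz below the cycling excited state. Slow atoms cross this resonance before they start to decelerate. The crossing scatters

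$$
N_{\rm leak}=\frac{\pi\Gamma^2Sf}{4\alpha} \tag{10}
$$

photons. Here $\alpha=ka\,v/v_{\rm res}$ is the angular sweep rate, $k$ the wave number and $v_{\rm res}(z)$ the velocity resonant with the cycling line. At $300$ G, a typical field in Ref. [3], $f\approx1.6\times10^{-4}$ and $N_{\rm leak}$ exceeds one for $S=7$.

The fields at which individual rubidium lines vanish have been tabulated by Aleksanyan *et al.* [13], and we make use of such a zero. For this line, the magnetic dipole and electric quadrupole hyperfine couplings cancel when (Sec. S4)

$$
\frac{4\mu_BB}{3h}=\frac{6A^2}{Q}-A-Q,\qquad\text{that is,}\quad B=1.79~\mathrm{kG}. \tag{11}
$$

Here $A=84.72$ MHz and $Q=12.50$ MHz are the hyperfine constants of $5P_{3/2}$. Our slower is centered on this field, and $f<5\times10^{-9}$ along its whole length. With $S\le14.8$ and $\alpha\ge ka/3$, Eq. (10) gives $N_{\rm leak}<4\times10^{-4}$.

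The other two states are never resonant. For $M=+1/2$, the strength is $1/3$, two thirds of the decays leave $T$, and $d=\ell-0.510+5x/6\ge0.837$. For $M=-1/2$, we have $f<9\times10^{-4}$ and $d>0.41$. By Eq. (2), the total leak rate is at most $1.21\,S~\mathrm{s^{-1}}$. This is about twenty times less than for an atom being slowed at $400$ G.

An atom moves at $\min(v,v_{\rm res})$, and

$$
\frac1{\min(v,v_{\rm res})}\le\frac1v+\frac1{v_{\rm res}}-\frac1{450}.
$$

Over the slower, $\int S\,dz=9.23$ m and $\int S\,dz/v_{\rm res}\le0.0336$ s. The second figure is a four-interval trapezoidal sum in time, which is an upper bound because $S(t)$ is convex. The survival probability is therefore at least

$$
\exp(-0.017-11.2/v). \tag{12}
$$

### C. Slowed fraction

Combining Eqs. (9) and (12) with Sec. V A gives our main result. Among atoms that travel inside the laser beam, the fraction delivered at the exit velocity obeys

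$$
\boxed{\ \mathcal F(v)\ \ge\ \left(0.872-\frac{8}{v}\right)\exp\left(-0.017-\frac{24}{v}\right),\qquad150\le v\le450.\ } \tag{13}
$$

The right-hand side exceeds $0.68$, $0.76$ and $0.79$ at $v=150$, $300$ and $450$ respectively.

An effusive beam at $433$ K has a flux distribution proportional to $v^3e^{-(v/288)^2}$. The range of Eq. (13) contains over $95\%$ of the flux below the capture velocity, and on this range $\langle1/v\rangle=1/299$. The bound is convex in $1/v$, so Jensen's inequality gives

$$
\langle\mathcal F\rangle\ge0.76 .
$$

Only $1/8$ of the atoms start in $T$, and a slower that does not excite $F=1$ cannot exceed $5/8$, whatever its polarization. Reference [5] offers a further comparison, although for sodium and a different geometry. Its calculated yields, divided by the $60\%$ of the flux that can be captured, are:

- $0.32$ with a fixed-frequency repumper in the slowing beam,
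- $0.47$ with the two-frequency preparation beam,
- $0.53$ for a longitudinal field without preparation.

### D. Costs and tolerances

Equation (13) concerns the fraction of atoms slowed, and we do not claim a higher absolute flux than in Ref. [3]. Unless the pumping stage fits around an existing drift tube, it moves the oven back by $0.55$ m. This can reduce the accepted solid angle by about a factor of two. The stronger field in the slower also makes the relative tolerances on its magnets about three times tighter.

The humps need no fine tuning, because every resonance is swept. Real rings will round the corners of the profile (4). As long as the windows remain covered, gentler slopes increase the photon numbers (6), while the losses grow in proportion to the time spent.

The laser linewidth should be well below $\Gamma$. A polarization error $\psi$ opens a $\pi$ line from $T$ with $f\le1.4\times10^{-3}$. Replacing $S$ by $2S\psi^2$ in Eq. (10), we estimate an extra loss in the slower of up to $4\%$ for $\psi=1^\circ$. Alignment within about half a degree is therefore desirable.

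## VI. Conclusion

Within the standard rate description, a Halbach Zeeman slower for rubidium does not need a repumper. Static field humps let the slowing light collect atoms from all eight ground sublevels, and operation near $1.79$ kG keeps them on the cycling transition. One frequency then slows three quarters of the atoms in the design velocity range. An experimental test would require new magnets and a retuned slowing laser, with no additional light source.

---

# Supplementary material

## S1. Excited states and Table I

The Zeeman spacing in $5P_{3/2}$ is $Z=2\Delta x/3=4556.5\,x$ MHz. The hyperfine eigenvalues are $193.7$, $-72.9$, $-229.9$ and $-302.1$ MHz. In the basis $|M,m_I\rangle$ ordered by increasing $M$, the hyperfine blocks with $M+m_I=-2$, $\pm1$ and $0$ are, in MHz,

$$
\begin{pmatrix}60.4&133.3\\133.3&60.4\end{pmatrix},\qquad
\begin{pmatrix}-66.7&146.7&6.25\\146.7&24.3&146.7\\6.25&146.7&-66.7\end{pmatrix},
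$$

$$
\begin{pmatrix}-187.5&120.8&6.25&0\\120.8&-18.1&169.4&6.25\\6.25&169.4&-18.1&120.8\\0&6.25&120.8&-187.5\end{pmatrix}.
$$

**Mixing.** Let $r$ be the norm of the off-diagonal part of a column. For the lift lines and the $m=2$ step, $r\le147$ MHz. For the other steps, $r\le209$ MHz.

By Weyl's inequality, each eigenvalue lies between $MZ-302.1$ and $MZ+193.7$ MHz. A diagonal element is thus at least $Z-382$ MHz away from the eigenvalues with other labels $M$. The part of an eigenvector orthogonal to its product state therefore has norm at most

$$
\epsilon=\frac{r}{Z-382~\mathrm{MHz}} .
$$

We evaluate $\epsilon$ at the low end of each window, where it is always below $0.15$.

The eigenvalue differs from the diagonal element by at most $r\epsilon/\sqrt{1-\epsilon^2}$. This changes $g$ by less than $0.001$ for the lifts and $0.005$ for the steps, so every window covers $[0.77,0.91]$.

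**Slopes.** The Hellmann–Feynman theorem gives

$$
g'\le1-\tfrac12\cos2\theta_m\quad\text{(lift)},\qquad
g'\le\tfrac13+\tfrac23\epsilon^2+\tfrac12\cos2\theta_m\quad\text{(step)}.
$$

**Strengths.** Let $c_1$ and $c_2$ be the components of the excited state on $|{-\tfrac32},m+\tfrac12\rangle$ and $|{-\tfrac12},m-\tfrac12\rangle$. Its $\sigma^-$ amplitudes to $U_m$ and $L_m$ are

$$
\mathcal A_U=c_1\sin\theta_m+\frac{c_2}{\sqrt3}\cos\theta_m,\qquad
\mathcal A_L=c_1\cos\theta_m-\frac{c_2}{\sqrt3}\sin\theta_m .
$$

For a lift line, $c_1\ge\sqrt{1-\epsilon^2}$ and $|c_2|\le\epsilon$. This bounds $f=\mathcal A_L^2$ and $b=\mathcal A_U^2$ from below.

For a step line, $c_2\ge\sqrt{1-\epsilon^2}$ and $0\le c_1\le\epsilon$. The sign of $c_1$ follows from the first row of the eigenvalue equation: the eigenvalue lies above the first diagonal element, and the coupling to $c_2$ is positive and dominant. For $m=2$, $c_1=0$. Hence

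$$
f\ge\tfrac13(1-\epsilon^2)\cos^2\theta_m,\qquad b\le\max\left(\epsilon^2,\tfrac13\sin^2\theta_m\right),
$$

with $b=0$ for $m=2$. The $\pi$ decays lower $m$ and carry a weight of at least $\frac23(1-\epsilon^2)>0.65$. These two branching bounds improve as $x$ grows, so they hold during the whole stay in $U_m$ considered in Sec. IV B.

Taking each term at the less favorable end of its window gives Table I.

## S2. Photon number

Equation (4) gives $dt=\Lambda|dg|/(v\sqrt S\,g')$. At constant $S$ and $f$, the Lorentzian (2) has area

$$
\frac{\Gamma^2}{8\Delta}\frac{Sf}{\sqrt{1+Sf}},\qquad \frac{\Gamma^2}{8\Delta}=2.658\times10^4~\mathrm{s^{-1}}.
$$

For $Sf\le45$, the interval $|d|\le0.03$ holds a fraction of this area of at least $(2/\pi)\arctan(67.6/\sqrt{46})>0.93$. Since $g'>0.5$, this interval spans less than $0.12$ in $x$, over which $\sqrt S$ varies by about $2\%$ at most. The factor $0.9$ in Eq. (6) covers both effects. Finally, $f\sqrt S/\sqrt{1+Sf}$ increases with $f$ and with $S$, so their lower bounds can be used.

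## S3. Off-resonant lines

**States with $M=+1/2$.** Excitation through such a state changes the ground state at a rate of at most $WSK$, where $K=f(1-f)/d^2$. For $U_m$,

$$
f=\tfrac13\sin^2\theta_m,\qquad d=\ell+\frac x3-\frac{R_m}2+\frac{E_{\rm hf}}\Delta,
$$

with $E_{\rm hf}=-18.1$, $24.3$ and $60.4$ MHz for $m=-1,0,1$. The parameters for $T$ are given in Sec. V B. For every $L_m$, $f\le1/3$ and $d>1.3$, so $K<0.14$. The worst case is $\ell=0.8$, for which $K$ takes these values:

| $x$ | 0.3 | 0.6 | 1.0 | 1.4 | 2.12 | 2.4 |
|---|---|---|---|---|---|---|
| $T$ | 0.76 | 0.36 | 0.18 | 0.10 | 0.05 | 0.04 |
| $U_{-1}$ | 0.79 | 0.40 | 0.19 | 0.11 | 0.06 | 0.05 |
| $U_0$ | 0.72 | 0.42 | 0.25 | 0.18 | 0.14 | 0.14 |
| $U_1$ | 0.50 | 0.36 | 0.29 | 0.28 | 0.45 | 0.76 |

Except for $U_1$, these functions obey $K\le0.26/x$ below $x=1.4$ and $K\le0.18$ above. Along the part of the path with $x<1.4$, $\int|dx|/x=8.397$. Using Eq. (5),

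$$
W\!\int\! SK\,dt\le\frac Wv\Big[0.18\times14.0+0.14\times6.64\,(0.26\times8.397-0.18\times7.163)\Big]\simeq\frac{12.6}{v}.
$$

The state $U_1$ matters only in the first hump, since Sec. IV C gives up any atom that still has $m=1$ afterwards. In that hump $\int S\,dz=6.91$ m, of which at most $3.13$ m lies above $x=2.12$. We have $K\le0.50$ below that field and $K\le0.77$ above it. The integrated rate is at most $16.2/v$.

**States with $M=\pm3/2$.** Each of these transfers $U_m$ to $L_m$ with $f(1-f)=\frac14\sin^22\theta_m$. Since $R_m^2\ge(2+m)x$,

$$
\sin^22\theta_m=\frac{1-m^2/4}{R_m^2}\le\frac{2-m}{4x}.
$$

Between the lift and the end of the step crossing, the detuning is at least $2x/3-0.03$ for $M=-3/2$ and at least $0.27+x/2$ for $M=+3/2$. Both exceed $0.59x$ on $0.4\le x\le2.4$. The total rate is thus at most $0.36\,WS(2-m)/x^3$.

We integrate from $x=1.40$ up to $2.40$, then down to the low end of the step window. For $m=1,0,-1$ this gives

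$$
\int\frac{0.36(2-m)}{x^3}\,\Lambda|dx|\le0.19,\ 0.22,\ 0.19~\mathrm m .
$$

Multiplying by $6.64\,W/v$ gives at most $5.5/v$. We may therefore take $u_0=u_{-1}=5.5$, and $u_1=22>5.5+16.2$.

## S4. Weak resonant lines

**First-order lines.** Hyperfine mixing allows the $\sigma^+$ lines $U_m\to|{-\tfrac12},m+\tfrac32\rangle$ for $m=0$ and $-1$. Their strength is $f\simeq\frac13(V/Z)^2\sin^2\theta_m$, with $V=146.7$ and $169.4$ MHz respectively.

They lie inside the step windows, where $f\le2.7\times10^{-4}$ and $1.8\times10^{-4}$, and $g'\ge0.58$ and $0.53$. One crossing scatters at most $\Gamma^2\Lambda\sqrt S f/(8\Delta\,v g')$ photons, that is, $11.5/v$ and $8.4/v$.

Each line is resonant at a slightly lower field than the step line from the same state. On a descent, $U_m$ has thus already been emptied. On an ascent, the exposed atoms are those that started in $U_m$ or have just arrived there from $m+1$, and the step line removes them immediately afterwards.

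The fractions of the beam that can arrive at $m=0$ and $m=-1$ are $3/8$ and $5/8$. An arriving atom lands in $U_m$ with probability $\sin^2\theta_m<1/2$ at the fields concerned. The loss is therefore at most

$$
\left(\frac18+\frac3{16}\right)\frac{11.5}v+\left(\frac18+\frac5{16}\right)\frac{8.4}v<\frac{7.3}v .
$$

**Second-order lines.** The remaining resonant $\sigma^+$ lines lead from $T$, $U_{-1}$ and $L_{-1}$ to states with $M=-3/2$. In the pumping stage they have $f\lesssim10^{-6}$, and they are covered by rounding the loss up to $8/v$.

For $T$, the relevant block is the $3\times3$ matrix of Sec. S1, whose off-diagonal elements are $\sqrt3A$ and $Q/2$. Let $(c_1,c_2,c_3)$ be the lowest eigenvector with the Zeeman term included. Let $D_2$ and $D_3$ be the second and third diagonal elements minus its eigenvalue. The last two rows of the eigenvalue equation give

$$
\frac{c_3}{c_1}=\frac{3A^2-QD_2/2}{D_2D_3-3A^2},\qquad f=\frac{c_3^2}{3}.
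$$

The line vanishes when $D_2=6A^2/Q$. The first row then places the eigenvalue $Q/2$ below the first diagonal element. The first two diagonal elements differ by $Z+A+Q/2$, so $D_2=Z+A+Q$, and Eq. (11) follows.

In the slower, $Z$ runs from $2992$ to $3710$ MHz, with $D_2\simeq Z+98$ MHz and $D_3\simeq2Z+7$ MHz. The ratio $c_3/c_1$ falls from $1.2\times10^{-4}$ to $-0.8\times10^{-4}$, so $f<5\times10^{-9}$.
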